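\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\restrict}{\upharpoonright}

\begin{document}
\title{Maximal Kolmogorov complexity and the halting problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kjos-Hanssen, Merkle and Stephan used Kolmogorov complexity to characterize
the oracles that compute or wtt-compute a diagonally nonrecursive function,
the PA-complete oracles, and the oracles above the halting problem $K$. The
difficult case is the last one: $A\geq_T K$ iff $A$ computes, for every $n$,
a string of maximal prefix-free complexity among the strings of length $n$.
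Their proof is a reduction to a theorem of Beigel et al.\ on enumerations of
the Kolmogorov function. We give a short direct proof from Kraft's inequality
and the coding theorem. It also covers strings whose complexity is maximal up
to a constant, and the case of the enumeration theorem that was needed before
becomes a corollary. Short proofs of the other characterizations are included.
\end{abstract}

\section{Introduction}

\noindent
By the Recursion Theorem, every total recursive function agrees somewhere
with the partial function $e\mapsto\varphi_e(e)$. A function computed with an
oracle may avoid all such agreements.

\begin{definition}
A total function $D$ is \emph{diagonally nonrecursive} (DNR) if
$D(e)\neq\varphi_e(e)$ whenever $\varphi_e(e)$ is defined.
\end{definition}

\noindent
Kjos-Hanssen, Merkle and Stephan \cite{KMS} showed that this ability, and
several stronger ones, amount to producing strings of high complexity.
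Computing or wtt-computing a DNR function corresponds to a lower bound on the
complexity of the initial segments of the oracle. Computing a
$\{0,1\}$-valued DNR function corresponds to finding an incompressible string
of each length. Computing the halting problem $K$ corresponds to finding a
string of maximal prefix-free complexity of each length.

The last equivalence \cite[Theorem 4.3]{KMS} is by far the hardest, and it is
our main subject. The only earlier proof that we know is the original one.
Let $F(n)$ be a string of length $n$ whose prefix-free complexity $H$ is
maximal. That proof lists the primitive recursive partitions of the natural
numbers and builds several prefix-free machines, one family of which does
conditional coding. It then consults $F$ at the lengths $2^m+n$ to eliminate
candidates for $H(n)$ until boundedly many are left. Finally it invokes the
theorem of Beigel et al.\ \cite{Beigel} that an oracle producing such lists
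of candidates computes $K$.

The proof given here does not try to locate $H(n)$. The first few bits of the
single string $F(n)$ name one interval in which $H(n)$ does \emph{not} lie,
since otherwise these bits could be left out of a description of $F(n)$. This
much weaker information already computes $K$, by one counting argument. The
partitions, the conditional coding, the elimination procedure and the
enumeration theorem are all avoided.

We keep the order of \cite{KMS}. Sections~\ref{sec:complex} and~\ref{sec:pa}
treat the easier characterizations; there the arguments are shortened forms
of the original ones. The new proof is in Section~\ref{sec:max}, which can be
read independently.

\section{Complex and autocomplex sets}\label{sec:complex}

\noindent
Strings are identified with natural numbers, and logarithms have base $2$.
The plain complexity $C$ is based on a universal machine $V$, and
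$A\restrict m$ is the string $A(0)\ldots A(m-1)$.

\begin{definition}[\cite{KMS}]
A set $A$ is \emph{autocomplex} if there is a nondecreasing unbounded
function $g\leq_T A$ with $C(A\restrict m)\geq g(m)$ for all $m$. It is
\emph{complex} if $g$ can be taken recursive.
\end{definition}

\noindent
The following is \cite[Theorem 2.3]{KMS}. We use the same diagonalization,
but write down the lower bound explicitly. This removes the need for the
auxiliary characterization of autocomplex sets in
\cite[Proposition 2.2]{KMS}.

\begin{theorem}
The following hold for every set $A$.
\begin{enumerate}
\item[\rm(1)] $A$ is autocomplex iff there is a DNR function $D\leq_T A$.
\item[\rm(2)] $A$ is complex iff there is a DNR function $D\leq_{tt}A$ iff
there is a DNR function $D\leq_{wtt}A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $g$ witness that $A$ is autocomplex. Fix $c$ such that
$C(\varphi_e(e))<e+c$ whenever $\varphi_e(e)$ is defined, and let
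$D(e)=A\restrict m$ for the least $m$ with $g(m)\geq e+c$. Then
$C(D(e))\geq e+c$, so $D$ is DNR. We have $D\leq_T A$, and $D\leq_{tt}A$ if
$g$ is recursive.

Conversely, let $D=\Phi^A$ be DNR, and let $u(e)$ exceed all queries made in
computing $\Phi^A(e)$. We can take $u\leq_T A$, and $u$ recursive if $\Phi$
is a wtt- or tt-reduction. For a string $p$, let $e(p)$ be an index, found
effectively, of the partial function $\Phi^{V(p)}$; a query beyond the end of
the string $V(p)$ causes divergence. If $V(p)=A\restrict m$, then
$u(e(p))>m$, since otherwise $\varphi_{e(p)}(e(p))=D(e(p))$. Hence
\[
  g(m)=\min\{|p|: u(e(p))>m\}
\]
is defined and at most $C(A\restrict m)$. The function $g$ is recursive in
$u$ and nondecreasing. It is unbounded because there are only finitely many
$p$ of each length.
\end{proof}

\section{Incompressible strings and PA-complete sets}\label{sec:pa}

\noindent
A set is \emph{PA-complete} if it computes a $\{0,1\}$-valued DNR function.
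Two standard equivalent conditions are that it computes a DNR function with
finite range \cite{Jockusch}, and that it computes a member of every nonempty
recursively bounded $\Pi^0_1$ class (see \cite[Chapter 2]{DH}). The next
result is \cite[Theorem 4.1]{KMS}.

\begin{theorem}\label{th:pa}
For a set $A$ the following conditions are equivalent.
\begin{enumerate}
\item[\rm(1)] $A$ is PA-complete.
\item[\rm(2)] There is a function $B\leq_T A$ with $B(x)\leq C(x)$ for all
$x$ and $|\{x:B(x)<n\}|<2^n$ for all $n$.
\item[\rm(3)] There is a function $F\leq_T A$ with $|F(n)|=n$ and
$C(F(n))\geq n$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) implies (2): The functions $B$ satisfying the two inequalities form a
recursively bounded $\Pi^0_1$ class, and $C$ is a member of it.

(2) implies (3): Let $F(n)$ be the first $x\in\{0,1\}^n$ with $B(x)\geq n$.

(3) implies (1): Let $D_k(e)<2^k$ be the number whose binary digits are the
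first $k$ bits of $F(e+k)$. If $D_k(e)=\varphi_e(e)$, then $F(e+k)$ can be
computed from $k$ and its last $e$ bits, as the number of these bits reveals
$e$. This gives $e+k\leq C(F(e+k))\leq e+O(\log k)$, with a constant
independent of $e$. So for large $k$ the function $D_k$ is DNR, and its range
is finite.
\end{proof}

\begin{remark}
In this characterization ``maximal plain complexity'' has to be understood as
in (3). The difficulty of attaining the exact maximum of $C$ depends on the
universal machine \cite[Theorem 4.2]{KMS}.
\end{remark}

\section{Strings of maximal prefix-free complexity}\label{sec:max}

\noindent
Let $H$ be based on an arbitrary universal prefix-free machine $U$. The
complexity $H(X)$ of a finite set is that of its canonical index. Let
$H_s(x)$ be the least length of a program of length at most $s$ on which $U$
outputs $x$ within $s$ steps, and $\infty$ if there is none. Thus $H_s(x)$ is
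recursive, nonincreasing in $s$, and eventually equal to $H(x)$. Let $K_s$ be
the part of $K$ enumerated by stage $s$.

Apart from bounds obtained by concatenating programs, and $H(n)=O(\log n)$,
we need two textbook facts \cite{Chaitin,DH}. \emph{Kraft's inequality} says
that $\sum_x2^{-H(x)}\leq1$. The \emph{coding theorem} says that if
$\mu\geq0$ is recursively approximable from below and $\sum_n\mu(n)\leq1$,
then $\mu(n)\leq2^{c-H(n)}$ for some $c$ and all $n$.

In the next theorem, the equivalence of (1) and (2) is
\cite[Theorem 4.3]{KMS}. Condition (3) is the variant suggested by Nies
\cite[Remark 4.4]{KMS}. Condition (4) is the link that makes the proof short:
it says that among the first $q+1$ intervals $[jd,(j+1)d)$, the oracle can
name one that misses $H(n)$.

\begin{theorem}\label{th:main}
For a set $A$ the following conditions are equivalent.
\begin{enumerate}
\item[\rm(1)] $K\leq_T A$.
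\item[\rm(2)] There is a function $F\leq_T A$ such that, for all $n$,
$|F(n)|=n$ and $H(F(n))\geq H(x)$ for every $x\in\{0,1\}^n$.
\item[\rm(3)] There are a function $F\leq_T A$ and a constant $c$ such that,
for all $n$, $|F(n)|=n$ and $H(F(n))\geq n+H(n)-c$.
\item[\rm(4)] There are $q\geq1$ and a function $f\leq_T A$ with values in
$\{0,\ldots,q\}$ such that $f(n)\neq\lfloor H(n)/d\rfloor$ whenever $d\geq1$
and $2^{qd}\leq n<2^{qd+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) implies (2): The function $H$ is recursive in $K$.

\smallskip
(2) implies (3): Apply the coding theorem to
$\mu(n)=\sum_{|x|=n}2^{-H(x)}$. The string $F(n)$ contributes the smallest of
the $2^n$ terms, so $2^{n-H(F(n))}\leq\mu(n)\leq2^{c-H(n)}$.

\smallskip
(3) implies (4): Consider the machine that acts on an input $rpz$ with
$U(r)=k\geq1$, $U(p)=n$ and $|z|=n-k$ as follows. It computes
$d=\lfloor\log n\rfloor/2^k$ and outputs $\lfloor|p|/d\rfloor$, written with
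$k$ binary digits, followed by $z$. It diverges if $d$ is not a positive
integer or if $k$ digits do not suffice. This machine is prefix-free, because
$U$ is prefix-free and $r,p$ determine $|z|$. So there is a constant $c'$
such that its output on $rpz$ has complexity at most $|rpz|+c'$.

Fix $k\geq1$ with $k-H(k)>c+c'$ and put $q=2^k$. Let $f(n)<q$ be the number
whose binary digits are the first $k$ bits of $F(n)$, with $f(n)=0$ for
$n<k$. Suppose that $d\geq1$, $2^{qd}\leq n<2^{qd+1}$ and
$f(n)=\lfloor H(n)/d\rfloor$. Take shortest programs $r$ for $k$ and $p$ for
$n$, and let $z$ be the last $n-k$ bits of $F(n)$. The machine outputs $F(n)$
on $rpz$, so
\[
  H(F(n))\leq H(k)+H(n)+n-k+c'<n+H(n)-c,
\]
contrary to (3).

\smallskip
(4) implies (1): Call a set $X\subseteq[2^{qd},2^{qd+1})$ of integers
\emph{$(j,d)$-good} if it has exactly $2^{jd}$ elements and $f(n)\leq j$ for
all $n\in X$. Let $j\geq0$ be least such that, for some integer $b$,
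\begin{equation}\label{eq:least}
  \text{for infinitely many $d$ there is a $(j,d)$-good $X$ with }
  H(X)\leq b\log d.
\end{equation}
Such a $j$ exists, since the whole interval is $(q,d)$-good and is computed
from $d$. Fix $j$ and $b$.

Let $X$ be as in \eqref{eq:least}. An element $n\in X$ is described by a
program for $X$ followed by $\log|X|=jd$ bits giving its position. Hence
$H(n)\leq jd+b\log d+O(1)<(j+1)d$ once $d\geq d_0$, for a suitable constant
$d_0\geq2$. For such $d$, condition (4) yields
\begin{equation}\label{eq:drop}
  H(n)<jd\quad\text{for all $n\in X$ with $f(n)=j$.}
\end{equation}
In particular $j\geq1$, for if $j=0$ then the one element of $X$ would have
negative complexity.

Now, on input $e$, search for a number $d\geq\max(e,d_0)$, a $(j,d)$-good set
$X$ and a stage $s$ such that
\[
  H_s(X)\leq b\log d
  \quad\text{and}\quad
  H_s(n)<jd\ \text{ for all $n\in X$ with $f(n)=j$.}
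\]
This search is recursive in $f$, and it ends by \eqref{eq:least} and
\eqref{eq:drop}. We claim that $K(e)=K_s(e)$ for all but finitely many $e$,
which gives $K\leq_T A$.

Suppose that $e$ enters $K$ at a stage $t>s$. By Kraft's inequality at most
$2^{jd-1}$ numbers $n$ have $H_t(n)<jd$. So at least
$2^{jd-1}\geq2^{(j-1)d}$ elements of $X$ have $H_t(n)\geq jd$. Let $Y$ consist
of the $2^{(j-1)d}$ smallest of them. For $n\in Y$ we have
$H_s(n)\geq H_t(n)\geq jd$, and so $f(n)\neq j$ by the choice of $s$. Thus
$Y$ is $(j-1,d)$-good. Moreover, $Y$ is computed from $X$, $d$ and $e$
\emph{without the oracle}, since $t$ is found by waiting for $e$ to enter
$K$. As $e\leq d$,
\[
  H(Y)\leq H(X)+H(d)+H(e)+O(1)\leq b'\log d
\]
for an integer $b'$ independent of $e$. If this happened for infinitely many
$e$, it would happen for infinitely many $d$, and \eqref{eq:least} would hold
for $j-1$ and $b'$. This contradicts the choice of $j$.
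\end{proof}

\noindent
The statement that the original proof takes from \cite{Beigel} is now a
consequence. (The theorem in \cite{Beigel} also allows lists that are only
enumerated relative to $A$.)

\begin{cor}[Beigel et al.\ \cite{Beigel}]
Let $q\geq1$. If $A$ computes for each $n$ a list of at most $q$ numbers that
contains $H(n)$, then $K\leq_T A$.
\end{cor}

\begin{proof}
For $d\geq1$ and $2^{qd}\leq n<2^{qd+1}$, let $f(n)$ be the least number that
differs from $\lfloor h/d\rfloor$ for every $h$ in the list for $n$. Put
$f(n)=0$ elsewhere. Then $f$ satisfies Theorem~\ref{th:main}~(4).
\end{proof}

\begin{remark}
The proof of Theorem~\ref{th:main} combines several known ideas. That a
shortest program for $n$ supplies $H(n)$ at no cost, and so can replace some
bits of a string of length $n$, is the basis of the machine $W$ in
\cite{KMS}. Bauwens and Shen \cite{BS} use the same fact by writing $H(n)$ at
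the front of a string. Waiting until upper bounds on complexity are
confirmed, and comparing that stage with the halting time of a program, is
the classical way to compute $K$ from $C$; see
\cite[Proposition 2.1.28]{Nies}, and \cite{BRSTV,IMS} for approximate values
of $C$. Pushing complexities down level by level underlies G\'acs' theorem on
the complexity of complexity \cite{Gacs,BS} and the lower bounds in
\cite{Beigel}, which is the closest predecessor of the implication from (4)
to (1). The nonuniform choice of an extremal value that occurs infinitely
often is also a standard device. What is added here is condition (4), which
is weak enough to be read off a single string $F(n)$, and the direct proof
that it suffices.
\end{remark}

\begin{remark}
Calude asked whether every infinite set of strings of maximal $H$-complexity
computes $K$ \cite[Remark 4.4]{KMS}. Like the original proof, the one above
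does not decide this, since it needs the values of $F$ on long intervals of
lengths.
\end{remark}

\end{document}
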